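\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ve}{\varepsilon}

\title{A pole-free one-loop double copy for gravity coupled to a massive vector field, at any multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the one-loop amplitude for any number of gravitons, with arbitrary helicities and a Proca field in the loop, is an exact double copy of a scalar and a vector numerator, contact terms included. Both numerators are given in closed form. They have no kinematic poles and satisfy all Jacobi identities off shell, with quadratic propagators. Numerators that are polynomial in the physical momenta and polarizations alone are known not to exist at six points. We avoid this obstruction by giving the external momenta null components in the extra directions of dimensional regularization. This leaves the amplitude unchanged, but provides new components of the loop momentum on which the numerators can depend. The same numerators give the graviton amplitudes with a scalar loop and a colour-dual form of all one-loop amplitudes of pure Yang-Mills theory.
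\end{abstract}

\tableofcontents

\section{Introduction}

Loops of massive particles give calculable corrections to graviton scattering. The four-graviton amplitudes are known for loop particles of spin up to two \cite{BKZ}. Going to more gravitons with Feynman rules is hard, since every additional leg brings new contact vertices.

The double copy \cite{KLT,BCJ} offers a way around this. If gauge theory numerators obey the Jacobi identities of their colour factors, a product of two of them gives a gravitational integrand on cubic graphs. At loop level the difficulty is to find such numerators, known as Bern-Carrasco-Johansson (BCJ) numerators.

Lopez-Arcos \cite{LA} recently computed the four-graviton amplitudes with a Proca loop in Landau-Lifshitz variables. He observed that the numerators factorize into a scalar and a vector part, if the external trees are taken in double-copy form and the contact terms are left out. This suffices for the all-plus and single-minus amplitudes. The contact terms needed for general helicities, and the extension to more legs, were left open.

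An exact factorization would follow from one-loop BCJ numerators. Without supersymmetry, local ones are known at four points \cite{four} and five points \cite{Cao}, and at any multiplicity for all-plus and single-minus helicities \cite{BIMO}. The general argument of \cite{Cao} assumes a shifted cyclic symmetry of the numerators, and the low-point solutions of \cite{DFWX} have poles in $k_i\cdot k_j$. There are also all-multiplicity formulas whose propagators are linear in the loop momentum \cite{linear}. With quadratic propagators, Sung \cite{Sung} has shown that no dimension-independent numerators polynomial in the momenta and polarizations exist for six gluons. The mismatch occurs in the terms with one factor $\ve_i\cdot\ve_j$, and it is already present for a scalar loop. That work leaves open which relaxation of locality would be sufficient.

Here we give a relaxation that introduces no poles and works at every multiplicity. We add to each external momentum a constant null vector in the extra directions of the regulator. No Lorentz invariant of the external data changes. The loop momentum, however, acquires components that record which legs have been moved around the loop, and these allow us to write cyclic numerators explicitly. Our main result is the formula \eqref{eq:main} for the $n$-graviton amplitude with a Proca loop, with the numerators \eqref{eq:W}--\eqref{eq:N1}. It holds for all $n\geq4$, all helicities and any mass.

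Several ingredients come from earlier work. Our rule for the numerators extends the spanning-tree rules for tree amplitudes \cite{trees} to graphs with cycles. The expansion of a vector loop in traces of field strengths is used in \cite{linear,Cao,DFWX}. The functions $G_{ij}$ below are momentum-space versions of the worldline functions of Bern and Kosower \cite{BK}, whose relation to gravity and the double copy was studied in \cite{BDS}. Loop-momentum shifts were solved by means of inverse Gram determinants in the $\mathcal N=4$ numerators of \cite{BDMO}. The new elements are the null extension, which needs no such inverses, and the resulting closed formula with its proof.

In section 2 we fix the conventions and introduce the null extension. Section 3 defines the amplitudes and gives their cuts, and section 4 recalls the tree-level double copy. In section 5 we construct the one-loop numerators and evaluate them on the cuts. Section 6 contains the graviton amplitudes, section 7 treats other theories, and section 8 concludes. A unitarity argument is given in the appendix.

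\section{Calculation generalities}

We take $n\geq4$ incoming massless particles with generic momenta $k_i$ and transverse polarizations $\ve_i$, in four or more dimensions. A graviton has polarization $\ve_i^\mu\ve_i^\nu$ with $\ve_i^2=0$. For a set of legs $P$ we write $k_P=\sum_{i\in P}k_i$ and $s_P=k_P^2$.

In dimensional regularization the vectors belong to a space of arbitrarily large dimension, and $D$ is a parameter of the integral \cite{Collins}. For a polynomial $X$ and propagators $\Delta_a=(\ell+q_a)^2-m^2$,
\begin{equation}\label{eq:int}
\int\frac{d^D\ell}{i\pi^{D/2}}\frac{X(\ell)}{\Delta_1\cdots\Delta_r}
=\int_0^\infty\frac{dT}{T}\frac{(-T)^r}{T^{D/2}}\int[dx]\,e^{-T(m^2-\mathcal F)}
\Big[e^{-\partial_\ell^2/(4T)}X\Big]_{\ell=-\sum_a x_aq_a}.
\end{equation}
Here $[dx]=d^rx\,\delta(1-\sum_a x_a)$ with $x_a\geq0$, $\mathcal F=\sum_{a<b}x_ax_b(q_a-q_b)^2$, and $\partial_\ell^2\ell^2=2D$. The right-hand side depends on the external vectors only through their scalar products. The trace over a vector index will be $\tr 1=D_s$. All our expressions are polynomial in $D_s$, so identities obtained in large integer dimension hold for any value, including $D_s=4$.

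We now introduce the null extension. Choose constant vectors $u_i$ and $v_i$, orthogonal to all $k_j$ and $\ve_j$, such that
\begin{equation}\label{eq:uv}
u_i\cdot u_j=v_i\cdot v_j=0,\qquad u_i\cdot v_j=\delta_{ij}-\frac1n,\qquad \sum_iu_i=\sum_iv_i=0 .
\end{equation}
They are obtained from $n$ mutually orthogonal pairs of conjugate null vectors by subtracting the averages, and they span $2(n-1)$ dimensions. Define
\begin{equation}\label{eq:K}
K_i=k_i+u_i,\qquad \lambda_i=v_i\cdot\ell .
\end{equation}
The $K_i$ sum to zero, and
\begin{equation}\label{eq:same}
K_i\cdot K_j=k_i\cdot k_j,\qquad \ve_i\cdot K_j=\ve_i\cdot k_j .
\end{equation}
By \eqref{eq:int}, every Feynman graph has the same value with the momenta $K_i$ as with the $k_i$. From now on we route the $K_i$ through the loop.

The topology of a one-loop graph is an ordered partition $\mathbf P=(P_1,\dots,P_r)$ of the legs, taken up to rotation. Its propagators are
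\begin{equation}
\Delta_a=(\ell+K_{P_1}+\dots+K_{P_{a-1}})^2-m^2,\qquad a=1,\dots,r .
\end{equation}
An \emph{integrand} $X$ assigns to each $\mathbf P$ a polynomial in $m^2$ and the scalar products of $\ell$, with $X(P_1,\dots,P_r;\ell)=X(P_2,\dots,P_r,P_1;\ell+K_{P_1})$. Its integral is
\begin{equation}\label{eq:I}
\mathcal I[X]=\sum_{\mathbf P:\ |P_a|\leq n-2}\frac{1}{2r}\int\frac{d^D\ell}{i\pi^{D/2}}\frac{X(\mathbf P;\ell)}{\Delta_1\cdots\Delta_r}.
\end{equation}
The restriction on the blocks omits tadpoles and bubbles on external legs. For a splitting of the legs into $A$ and $B$ with $|A|,|B|\geq2$, the two-particle cut is
\begin{equation}\label{eq:cut}
\Cut_A[X]=\sum_{\mathbf P:\ P_1\cup\dots\cup P_p=A}\ \frac{X(\mathbf P;\ell)}{\prod_{a\neq1,p+1}\Delta_a}\ \bigg|_{\ell^2=(\ell+K_A)^2=m^2}.
\end{equation}

At large mass, \eqref{eq:int} is a series in the powers $(m^2)^{D/2-j}$ with integer $j$. We write $\mathcal R$ for the subtraction of the finitely many terms with $j\leq2$. The form of $D$-dimensional unitarity \cite{unit} that we need is
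\begin{equation}\label{eq:unit}
\Cut_A[X]=\Cut_A[Y]\ \text{ for all $A$ and all $m^2$}\quad\Longrightarrow\quad \mathcal R\,\mathcal I[X]=\mathcal R\,\mathcal I[Y].
\end{equation}
For massless loops, equality of the cuts at $m=0$ gives $\mathcal I[X]=\mathcal I[Y]$. Both statements are proved in the appendix.

\section{Gravity coupled to a Proca field}

The matter action is
\begin{equation}
S_{\rm P}=\int d^Dx\sqrt{-g}\,\Big(-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12m^2A_\mu A^\mu\Big),
\end{equation}
and we also consider a minimally coupled real scalar $\phi$ of the same mass. Let $\mathcal O_p=-\Box_p-m^2$, where $\Box_0$ and $\Box_1$ are the Hodge wave operators on functions and one-forms. The one-loop effective actions are \cite{BV}
\begin{equation}\label{eq:eff}
S^{\phi}_{\rm eff}=\tfrac i2\Tr\log\mathcal O_0,\qquad
S^{\rm Proca}_{\rm eff}=\tfrac i2\Tr\log\mathcal O_1-\tfrac i2\Tr\log\mathcal O_0 .
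\end{equation}

The external trees come from the multi-particle solution of the vacuum Einstein equations in de Donder gauge \cite{GJ},
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+\sum_PH_{P\mu\nu}\,e^{iK_P\cdot x},\qquad H_{i\mu\nu}=\ve_{i\mu}\ve_{i\nu}.
\end{equation}
The currents $H_P$ are built from momenta and polarizations in a dimension-independent way. On this background $\mathcal O_p=\ell^2-m^2-\sum_PV^{(p)}_P$, where the vertex $V_P^{(p)}$ is polynomial in the momentum that enters it and injects $K_P$. Expanding the logarithms gives the Feynman integrands
\begin{equation}\label{eq:feyn}
X^{\phi}=V^{(0)}_{P_r}\cdots V^{(0)}_{P_1},\qquad
X^{\rm Proca}=\tr\big(V^{(1)}_{P_r}\cdots V^{(1)}_{P_1}\big)-X^{\phi}.
\end{equation}

The terms $j=0,1,2$ in the large-mass expansion of \eqref{eq:eff} are the cosmological, Einstein-Hilbert and curvature-squared terms \cite{BV}. We cancel them by counterterms, which is the operation $\mathcal R$. For four-dimensional external states the curvature-squared terms do not contribute to graviton scattering, so this is the usual prescription of flat space and a physical Newton constant.

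The subtracted action has no linear term. Its quadratic term is bilinear in the linearized Ricci tensor, so it does not correct the external legs. The remaining graphs omitted in \eqref{eq:I} have $\mathcal F=0$ and $r\leq2$, and $\mathcal R$ removes them. Stripping off the factor $\kappa^n/(4\pi)^{D/2}$, the renormalized amplitudes are therefore
\begin{equation}\label{eq:amp}
\mathcal M_n^{\phi}=\mathcal R\,\mathcal I[X^\phi],\qquad \mathcal M_n^{\rm Proca}=\mathcal R\,\mathcal I[X^{\rm Proca}].
\end{equation}

We next compute the cuts. The sum over ordered partitions of $A$ in \eqref{eq:cut} gives
\begin{equation}
M_A^{(p)}=\sum_{(P_1,\dots,P_q)} V^{(p)}_{P_q}\frac1{\Delta_q}\cdots\frac1{\Delta_2}V^{(p)}_{P_1},
\end{equation}
the tree amplitude for the massive line to absorb the gravitons in $A$. Hence
\begin{equation}\label{eq:cut0}
\Cut_A[X^\phi]=M_B^{(0)}M_A^{(0)} .
\end{equation}

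For the vector we regard the mass as momentum along one more flat direction. The cut momenta $\hat\ell=(\ell,m)$ and $\hat\ell'=\hat\ell+K_A$ are then null, and the Proca field is a mode of a Maxwell field. The extra component of the vector propagates as a scalar, so the cut is $\widehat{\tr}(M_B^{(1)}M_A^{(1)})-2M_B^{(0)}M_A^{(0)}$, where $\widehat{\tr}\,1=D_s+1$. The Hodge operators commute with the gradient and the divergence. On shell this gives
\begin{equation}\label{eq:ward}
M_A^{(1)}\cdot\hat\ell=M_A^{(0)}\,\hat\ell',\qquad \hat\ell'\cdot M_A^{(1)}=M_A^{(0)}\,\hat\ell ,
\end{equation}
and the same for $B$ with $\hat\ell$ and $\hat\ell'$ exchanged. Thus $M_B^{(1)}M_A^{(1)}$ preserves both the line spanned by $\hat\ell$ and the hyperplane $\hat\ell^\perp$. It acts as $M_B^{(0)}M_A^{(0)}$ on the line and on the quotient by the hyperplane. Removing these two eigenvalues leaves the trace over the physical states $\hat\ell^\perp/\hat\ell$:
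\begin{equation}\label{eq:cut1}
\Cut_A[X^{\rm Proca}]=\tr_{\rm phys}\big(M_B^{(1)}M_A^{(1)}\big).
\end{equation}

\section{Tree-level double copy for the massive line}

We will use the Cachazo-He-Yuan (CHY) formulas \cite{CHY}, in the following form. Put the puncture of the incoming massive leg at $0$, that of the outgoing one at $\infty$, and leg $i\in A$ at $\sigma_i$. Define
\begin{equation}\label{eq:t}
t_{ij}=\frac{\sigma_i}{\sigma_i-\sigma_j},\qquad p_i=\ell+\sum_{j\neq i}t_{ij}K_j,\qquad
\pt(\alpha)=t_{\alpha_2\alpha_1}t_{\alpha_3\alpha_2}\cdots t_{\alpha_{|A|}\alpha_{|A|-1}},
\end{equation}
where $\alpha$ is an ordering of $A$ and $\pt(\alpha)$ is its Parke-Taylor factor. The scattering equations are
\begin{equation}\label{eq:SE}
K_i\cdot p_i=0 ,
\end{equation}
and $\int d\mu_A$ is the CHY sum over their solutions.

A cubic tree attached to the line is a nested commutator $\gamma$ of the legs in a block $P$. Let $d_\gamma$ be the product of the invariants $s_Q$ on its internal lines, including the line that joins it to the massive particle. For example $d_{[[1,2],3]}=s_{12}s_{123}$, and $d_\gamma=1$ for a single leg. We write $(\gamma_1\cdots\gamma_q|\alpha)$ for the coefficient of the word $\alpha$ when all commutators are expanded. The CHY formula for the bi-adjoint scalar, which fixes our normalization of $d\mu_A$, is
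\begin{equation}\label{eq:bas}
\int d\mu_A\,\pt(\alpha)\,\pt(\alpha')=\sum_{(P_1,\dots,P_q)}\ \sum_{\gamma_1,\dots,\gamma_q}
\frac{(\gamma_1\cdots\gamma_q|\alpha)\,(\gamma_1\cdots\gamma_q|\alpha')}{d_{\gamma_1}\cdots d_{\gamma_q}\,\Delta_2\cdots\Delta_q}.
\end{equation}
Each cubic tree $\gamma_a$ on $P_a$ is counted once.

The kinematic half-integrands involve $F_i^{\mu\nu}=K_i^\mu\ve_i^\nu-\ve_i^\mu K_i^\nu$. For a directed cycle $C=(c_1\to c_2\to\dots\to c_q\to c_1)$ with $q\geq2$, put $t_C=t_{c_1c_2}\cdots t_{c_qc_1}$ and $F_C=F_{c_1}\cdots F_{c_q}$. For $J\subseteq A$ define
\begin{align}
\Pi_J&=\sum_{\mathcal C}\ \prod_{C\in\mathcal C}\Big(-\tfrac12\,t_C\tr F_C\Big)\prod_{i\in J\setminus\mathcal C}\ve_i\cdot p_i,\label{eq:Pi}\\
U_A&=\sum_{S=(s_1,\dots,s_q)}t_{s_qs_{q-1}}\cdots t_{s_2s_1}\;F_{s_q}\cdots F_{s_1}\;\Pi_{A\setminus S}.\label{eq:U}
\end{align}
The first sum runs over collections $\mathcal C$ of disjoint directed cycles in $J$, and the second over ordered subsets of $A$. Both include the empty case.

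These are the cycle expansions \cite{LY} of the CHY Pfaffians: $\Pi_A$ is the half-integrand for a scalar line, and $e'\cdot U_A\cdot e$ is the one for a vector line with polarizations $e,e'$. The signs follow by writing the Pfaffian as a Wick sum for $\prod_i\frac12\psi_i\cdot F_i\cdot\psi_i$, with propagator $1/(\sigma_i-\sigma_j)$ and self-contraction $\ve_i\cdot p_i/\sigma_i$, and multiplying by $\prod_i\sigma_i$.

The CHY formulas for gravitons with two scalars or two photons, dimensionally reduced \cite{CHY,Nac}, state that
\begin{equation}\label{eq:chy}
M_A^{(0)}=\int d\mu_A\,\Pi_A\,\Pi_A,\qquad
e'\cdot M_A^{(1)}\cdot e=\int d\mu_A\,\Pi_A\,(e'\cdot U_A\cdot e)
\end{equation}
for $e\perp\hat\ell$ and $e'\perp\hat\ell'$. No dilaton or two-form is exchanged, because every tree attached to the line ends on gravitons only, and gravitons do not source these fields. The normalizations agree on the residue where all massive propagators are on shell, since there both sides are products of three-point amplitudes.

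On the scattering equations the reduced Pfaffian is gauge invariant. So $U_A\cdot\hat\ell$ is proportional to $\hat\ell'$, and $\hat\ell'\cdot U_A$ to $\hat\ell$. The $F_i$ have no components along the mass direction, and taking that component shows that both constants are $\Pi_A$. These are the relations \eqref{eq:ward} again, so the argument for \eqref{eq:cut1} gives
\begin{equation}\label{eq:physU}
\widehat{\tr}(U_BU_A)-2\,\Pi_B\Pi_A=\tr_{\rm phys}(U_BU_A).
\end{equation}

\section{From the tree-level double copy to one-loop numerators}

\subsection{The numerators}

Consider the $n$-gon with ordering $\rho$, and let $\ell$ enter its first vertex. Put $\theta_{ij}=1$ if $j$ precedes $i$ in $\rho$, and $\theta_{ij}=0$ otherwise. The momentum entering vertex $i$ is $\ell_i=\ell+\sum_j\theta_{ij}K_j$. We introduce an extra label $0$ and define
\begin{equation}\label{eq:G}
G_{ij}=\theta_{ij}-\tfrac12+\lambda_j-\lambda_i,\qquad G_{i0}=1,\qquad K_0=\ell-\sum_{j=1}^n\lambda_jK_j .
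\end{equation}
By momentum conservation,
\begin{equation}\label{eq:sumG}
\sum_{j=0,\ j\neq i}^nG_{ij}K_j=\ell_i+\tfrac12K_i .
\end{equation}

Let $S$ be a set of legs. From every leg $i\notin S$ draw one arrow $i\to f(i)$, with $f(i)\in\{0,1,\dots,n\}$ and $f(i)\neq i$. Cycles are allowed. Split the arrows into walks as follows:
\begin{itemize}
\item[1)] Mark the label $0$ and the legs in $S$.
\item[2)] Start at the smallest unmarked leg $a_1$ and follow the arrows $a_1\to a_2\to\cdots$, marking each leg visited. Stop at the first $a_q$ whose arrow points to a marked label. That label may belong to the current walk.
\item[3)] Repeat step 2 until all legs are marked.
\end{itemize}
Summing over all choices of arrows, we define
\begin{equation}\label{eq:W}
W_S(\rho;\ell)=\sum_f\ \prod_{i\notin S}G_{if(i)}\prod_{\text{walks}}\ve_{a_1}\cdot F_{a_2}\cdots F_{a_q}\cdot K_{f(a_q)} ,
\end{equation}
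with $W_S=1$ when $S$ contains all legs. The scalar and vector master numerators are
\begin{align}
N^{[0]}(\rho;\ell)&=W_\emptyset ,\label{eq:N0}\\
N^{[1]}(\rho;\ell)&=(D_s-1)\,W_\emptyset+\sum_{|S|\geq2}\tr(F_{s_q}\cdots F_{s_1})\,W_S ,\label{eq:N1}
\end{align}
where $s_1,\dots,s_q$ are the elements of $S$ in the order in which they appear in $\rho$. Both are polynomials in the $\lambda_i$ and the scalar products of $\ell$, $K_i$ and $\ve_i$. Neither depends on the mass.

\subsection{Colour-kinematics duality}

Move the first leg $i$ of $\rho$ to the end and shift $\ell\to\ell+K_i$. For every $j\neq i$, both $\theta_{ij}$ and $\lambda_i-\lambda_j$ increase by one. Hence $G_{ij}=-G_{ji}$ is unchanged. So are the other $G$'s, the vector $K_0$ and the traces. Under reversal of $\rho$ with $\ell\to-\ell$, the $G_{ij}$ and $K_0$ change sign, and each trace acquires $(-1)^{|S|}$. Both numerators therefore obey
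\begin{equation}\label{eq:sym}
N(\rho_1\rho_2\cdots\rho_n;\ell)=N(\rho_2\cdots\rho_n\rho_1;\ell+K_{\rho_1})=(-1)^nN(\rho_n\cdots\rho_1;-\ell).
\end{equation}

To a cubic graph with trees $\gamma_1,\dots,\gamma_r$ around the loop we assign $N(\gamma_1\cdots\gamma_r;\ell)$, with the commutators expanded at fixed $\ell$. By \eqref{eq:sym} this does not depend on where we start reading the loop, and it behaves as the colour factor does under reflection. Choose the starting edge away from the edge involved in a given Jacobi identity. That identity is then an identity between commutators of words, so it holds for arbitrary off-shell $\ell$.

The numerators also have the power counting of Feynman-gauge Yang-Mills theory: an $r$-gon has degree at most $r$ in $\ell$. Indeed, $N$ has total degree at most $n$ in $\ell$ and the $\theta_{ij}$ together (for the traces see \eqref{eq:chain} below). Expanding the $n-r$ commutators gives an alternating sum over $n-r$ independent exchanges. Each $\theta_{ij}$ depends on at most one of them, the one that separates $i$ from $j$. Only monomials with at least $n-r$ factors of $\theta$ survive.

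Step 2 of the rule uses the order $1<2<\dots<n$, but nothing in our derivation depends on this choice. Averaging over all orders gives numerators that are also covariant under relabelling of the legs, with the $u_i$ and $v_i$ relabelled as well.

\subsection{The numerators on a cut}

Fix a cut $A|B$, with momentum $\ell$ entering $A$, and a solution of the scattering equations on each side. Extend $t_{ij}$ by setting $t_{ij}=1$ and $t_{ji}=0$ for $i\in B$, $j\in A$. Then $p_i=\ell+\sum_{j\neq i}t_{ij}K_j$ and \eqref{eq:SE} hold for all $n$ legs. For a function $N$ of the ordering define
\begin{equation}\label{eq:E}
\E[N]=\sum_{\alpha,\beta}\pt(\alpha)\,\pt(\beta)\,N(\alpha\beta;\ell),
\end{equation}
where $\alpha$ and $\beta$ run over the orderings of $A$ and $B$. We evaluate $\E[W_S]$ in three steps.

\paragraph{Products of step functions.} For a set of arrows between legs, with at most one leaving each leg,
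\begin{equation}\label{eq:forest}
\E\Big[\prod_{i\to j}\theta_{ij}\Big]=
\begin{cases}\prod_{i\to j}t_{ij}&\text{if the arrows contain no cycle,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The second case holds because no ordering is compatible with a cycle. In the first case, arrows between $A$ and $B$ have constant $\theta_{ij}=t_{ij}$, so we may treat each side separately. Choose a leg $i$ with no incoming arrow and insert it into an ordering of the other legs. By \eqref{eq:t}, this multiplies $\pt$ by $t_{ia}-t_{ib}$ if $i$ is placed between $a$ and $b$. The factor is $1-t_{ib}$ if $i$ is placed first, and $t_{ia}$ if it is placed last. The sum over the positions after $j$ telescopes to $t_{ij}$, and the sum over all positions to $1$. Induction on the number of legs gives \eqref{eq:forest}.

\paragraph{The sum over walks.} Let $\mathcal G_{ij}$ be $G_{ij}$ with $\theta_{ij}$ replaced by $t_{ij}$, and let $\mathcal W_S$ be \eqref{eq:W} with $G$ replaced by $\mathcal G$. As in \eqref{eq:sumG}, the vector $y_i=\sum_{j\neq i}\mathcal G_{ij}K_j$, with $j=0$ included, equals $p_i+\frac12K_i$. The scattering equations then give
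\begin{equation}\label{eq:Fy}
\ve_j\cdot y_j=\ve_j\cdot p_j,\qquad F_j\cdot y_j=K_j\,(\ve_j\cdot p_j).
\end{equation}

Suppose a walk has reached leg $i$ with accumulated covector $w$, and let $R\ni i$ be the set of marked legs. Call $Z_R(w,i)$ the sum over all ways of completing the arrows. The arrow from $i$ either ends the walk or reaches an unmarked leg, so
\begin{align}
Z_R(w,i)&=\sum_{j\in R\cup\{0\},\ j\neq i}\mathcal G_{ij}\,(w\cdot K_j)\,\mathcal W_R+\sum_{j\notin R\cup\{0\}}\mathcal G_{ij}\,Z_{R\cup\{j\}}(w\cdot F_j,j),\label{eq:rec1}\\
\mathcal W_R&=Z_{R\cup\{a\}}(\ve_a,a),\label{eq:rec2}
\end{align}
where $a$ is the smallest unmarked leg. We claim that
\begin{equation}\label{eq:walk}
\mathcal W_R=\prod_{j\notin R}\ve_j\cdot p_j,\qquad Z_R(w,i)=(w\cdot y_i)\,\mathcal W_R .
\end{equation}
This is clear when all legs are marked. Assume it for all larger marked sets. Then \eqref{eq:rec2} gives the first formula. By \eqref{eq:Fy}, each term in the second sum of \eqref{eq:rec1} equals $\mathcal G_{ij}(w\cdot K_j)\mathcal W_R$, and the two sums combine into the second formula.

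\paragraph{The cycles.} In $\E[W_S]$ only the $\theta_{ij}$ depend on the ordering. Expand $\prod_iG_{if(i)}$ in them and apply \eqref{eq:forest}. Every $\theta$ becomes a $t$, except that monomials containing a whole cycle drop out. The cycles of $f$ are disjoint, so
\begin{equation}\label{eq:EG}
\E\Big[\prod_{i\notin S}G_{if(i)}\Big]=\prod_{i\text{ not on a cycle}}\mathcal G_{if(i)}\prod_{\text{cycles }C}\big(\mathcal G_C-t_C\big),
\end{equation}
where $\mathcal G_C$ is the product of the $\mathcal G_{ij}$ around $C$. Expanding the last product selects a collection $\mathcal C$ of disjoint directed cycles outside $S$, each with weight $-t_C$. All other arrows are unrestricted and have weight $\mathcal G$.

Take $C\in\mathcal C$, of length $q$. The first walk to touch $C$ does so at some leg $b$, goes once around, and stops. Its factor is $w\cdot F_b\cdot Y\cdot K_b$ if it started outside $C$, and $\ve_b\cdot Y\cdot K_b$ if it started at $b$. Here $Y$ is the ordered product of the other $q-1$ field strengths of $C$.

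Reversing $C$ affects no other walk. It sends $Y\to(-1)^{q-1}Y^T$ and $t_C\to(-1)^qt_C$; if $C$ meets both $A$ and $B$, then $t_C=0$ in both directions. In the sum over orientations we may therefore replace $Y$ by $Y_-=\frac12(Y-Y^T)$. For $q=2$ we already have $Y=Y_-$. Since $K_b\cdot Y_-\cdot K_b=0$,
\begin{equation}
\ve_b\cdot Y_-\cdot K_b=\tfrac12\tr F_C,\qquad
w\cdot F_b\cdot Y_-\cdot K_b=(w\cdot K_b)\,\tfrac12\tr F_C .
\end{equation}
In both cases the cycle contributes $-\frac12t_C\tr F_C$. What remains is exactly what the rule gives when the legs of $C$ are marked from the start. Distinct cycles end distinct walks, so this applies to all cycles of $\mathcal C$ independently. Using \eqref{eq:walk} and \eqref{eq:Pi}, we obtain
\begin{equation}\label{eq:EW}
\E[W_S]=\sum_{\mathcal C}\prod_{C\in\mathcal C}\Big(-\tfrac12t_C\tr F_C\Big)\,\mathcal W_{S\cup\mathcal C}=\Pi_{B\setminus S}\,\Pi_{A\setminus S}.
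\end{equation}
The $\lambda_i$ have cancelled. In particular,
\begin{equation}\label{eq:EN0}
\E[N^{[0]}]=\Pi_B\,\Pi_A .
\end{equation}

For the vector numerator, write the trace that multiplies $W_S$ in \eqref{eq:N1} as
\begin{equation}\label{eq:chain}
\sum_{\text{orderings }(s_1,\dots,s_q)\text{ of }S}\theta_{s_qs_{q-1}}\cdots\theta_{s_2s_1}\,\tr(F_{s_q}\cdots F_{s_1}).
\end{equation}
No arrow of $W_S$ leaves $S$. Adding this chain of arrows therefore creates no cycle and leaves at most one arrow out of each leg. By \eqref{eq:forest}, it multiplies \eqref{eq:EW} by $t_{s_qs_{q-1}}\cdots t_{s_2s_1}$. This product vanishes unless the legs in $A$ come first, and then it splits into the two chains of \eqref{eq:U}. The term $S=\emptyset$ has coefficient $D_s-1=\widehat{\tr}\,1-2$, and $\tr F_i=0$. With \eqref{eq:physU} we find
\begin{equation}\label{eq:EN1}
\E[N^{[1]}]=\widehat{\tr}(U_BU_A)-2\,\Pi_B\Pi_A=\tr_{\rm phys}(U_BU_A).
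\end{equation}

\section{One-loop $n$-graviton amplitudes}

For two master numerators obeying \eqref{eq:sym}, the double-copy integrand is
\begin{equation}\label{eq:dc}
(N\otimes\tilde N)(\mathbf P;\ell)=\sum_{\gamma_1,\dots,\gamma_r}\frac{N(\gamma_1\cdots\gamma_r;\ell)\,\tilde N(\gamma_1\cdots\gamma_r;\ell)}{d_{\gamma_1}\cdots d_{\gamma_r}} .
\end{equation}
Insert it into \eqref{eq:cut}, expand both numerators in words, and use \eqref{eq:bas} on each side of the cut. The result is
\begin{equation}\label{eq:cutdc}
\Cut_A[N\otimes\tilde N]=\int d\mu_A\,d\mu_B\ \E[N]\,\E[\tilde N].
\end{equation}

\subsection{Scalar loop}

By \eqref{eq:EN0} and \eqref{eq:chy}, the cut of $N^{[0]}\otimes N^{[0]}$ is $M_B^{(0)}M_A^{(0)}$. This is the cut \eqref{eq:cut0} of the Feynman integrand, in every channel and for every mass. From \eqref{eq:unit} and \eqref{eq:amp} we conclude that
\begin{equation}\label{eq:scalar}
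\mathcal M_n^{\phi}=\mathcal R\,\mathcal I\big[N^{[0]}\otimes N^{[0]}\big].
\end{equation}

\subsection{Vector loop}

Using \eqref{eq:EN1} for the second copy, we have
\begin{equation}
\Cut_A\big[N^{[0]}\otimes N^{[1]}\big]=\int d\mu_A\,d\mu_B\ \Pi_B\Pi_A\tr_{\rm phys}(U_BU_A)=\tr_{\rm phys}\big(M_B^{(1)}M_A^{(1)}\big),
\end{equation}
which is \eqref{eq:cut1}. Applying \eqref{eq:unit} proves our main result. For all $n\geq4$ and all graviton polarizations,
\begin{equation}\label{eq:main}
\boxed{\ \mathcal M_n^{\rm Proca}=\mathcal R\sum_{\mathbf P:\ |P_a|\leq n-2}\frac1{2r}\sum_{\gamma_1,\dots,\gamma_r}\int\frac{d^D\ell}{i\pi^{D/2}}\,
\frac{N^{[0]}(\gamma_1\cdots\gamma_r;\ell)\,N^{[1]}(\gamma_1\cdots\gamma_r;\ell)}{d_{\gamma_1}\cdots d_{\gamma_r}\,\Delta_1\cdots\Delta_r}\ }
\end{equation}
The formula contains only cubic graphs, and it is exact in $m$ and $D$.

The auxiliary vectors disappear on integration. The numerators contain neither $m$ nor $\ell^2$, so \eqref{eq:int} turns the sum in \eqref{eq:main} into $\int dT\,T^{-1-D/2}e^{-m^2T}\sum_jh_jT^j$. Each $h_j$ is a finite sum of integrals of polynomials over simplices, and depends only on $D_s$ and the physical invariants. The large-mass expansion is then
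\begin{equation}
\mathcal M_n^{\rm Proca}=\sum_{j\geq3}\Gamma(j-D/2)\,h_j\,(m^2)^{D/2-j},
\end{equation}
which is finite at $D=4$.

The link with \cite{BK} is also visible here. For the $n$-gon, let $\tau_i$ be the sum of the $x_a$ of the propagators preceding leg $i$. At the point $\ell=-\sum_ax_aq_a$ of \eqref{eq:int} one has $K_0=0$ and $G_{ij}=\frac12\,\mathrm{sgn}(\tau_i-\tau_j)-(\tau_i-\tau_j)$. This is half the derivative of the worldline Green function.

\subsection{The contact terms}

On the maximal cut, $K_i\cdot\ell_i=0$ for every leg. The proof of \eqref{eq:walk} then applies to $G$ itself and gives $W_S=\prod_{i\notin S}\ve_i\cdot\ell_i$. The numerators reduce to
\begin{equation}\label{eq:nocontact}
N^{[0]}=\prod_i\ve_i\cdot\ell_i,\qquad
N^{[1]}=\tr\big[(\ve_{\rho_n}\cdot\ell_{\rho_n}+F_{\rho_n})\cdots(\ve_{\rho_1}\cdot\ell_{\rho_1}+F_{\rho_1})\big]-N^{[0]} .
\end{equation}
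These are the scalar numerator of \cite{LA} and the Feynman-gauge counterpart of its vector numerator. Everything else in \eqref{eq:W} is a contact term.

If all $\ve_i\cdot\ve_j$ vanish, as can be arranged for all-plus and single-minus helicities, only the part $K_j\ve_j$ of each $F_j$ contributes to a walk. By \eqref{eq:sumG}, the expressions \eqref{eq:nocontact} then hold off shell, and no auxiliary vectors are needed.

For the MHV configuration $(1^-,2^-,3^+,\dots,n^+)$, take reference momentum $k_n$ for legs 1 and 2, and $k_2$ for the others. The only non-zero contractions are $\ve_1\cdot\ve_j$. The part $-\ve_jK_j$ of $F_j$ can then occur only in an initial run $j_1,\dots,j_q$ of the walk that starts at leg 1. Summing over the other arrows gives, for $1\notin S$,
\begin{align}\label{eq:mhv}
W_S=\prod_{i\notin S}\ve_i\cdot\ell_i+\sum_{q\geq1}(-1)^q\sum_{j_1,\dots,j_q}&(\ve_1\cdot\ve_{j_1})\,G_{1j_1}\prod_{a=1}^{q-1}\Big[(k_{j_a}\cdot\ve_{j_{a+1}})\,G_{j_aj_{a+1}}\Big]\notag\\
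&\times(K_{j_q}\cdot\ell_{j_q})\prod_{i\notin S\cup\{1,j_1,\dots,j_q\}}\ve_i\cdot\ell_i .
\end{align}
The $j_a$ are distinct legs outside $S\cup\{1\}$. For $1\in S$ only the first term is present. Since $2K_j\cdot\ell_j$ is the difference of the two inverse propagators adjacent to leg $j$, this displays the MHV contact terms at any multiplicity.

The role of the $\lambda_i$ is simplest to see formally at $n=2$. There the contact term of $W_\emptyset$ is $-\frac12\,\ve_1\cdot\ve_2\,G_{12}(\Delta_1-\Delta_2)$. Dividing by $\Delta_1\Delta_2$ leaves two tadpoles, which would cancel if $G_{12}$ were constant. Instead, \eqref{eq:int} sets $G_{12}=+\frac12$ in one and $G_{12}=-\frac12$ in the other. They add up to $-\frac12\,\ve_1\cdot\ve_2/\Delta_1$, the seagull graph of scalar electrodynamics.

\section{Amplitudes from single and double copy}

\subsection{Yang-Mills from single copy}

Replace one numerator by the adjoint colour factor $c(\rho)=\Tr(\mathsf T^{a_{\rho_n}}\cdots\mathsf T^{a_{\rho_1}})$, which obeys \eqref{eq:sym}. Then $\E[c]$ is the product of the two CHY colour half-integrands, summed over the colours of the cut lines. By \eqref{eq:cutdc} and the CHY formula for gluons, $c\otimes N^{[0]}$ and $c\otimes N^{[1]}$ have the cuts of the $n$-gluon amplitudes with a massive adjoint scalar or vector in the loop. The couplings of the vector are those obtained from Yang-Mills theory by dimensional reduction.

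At $m=0$ this vector becomes a gluon and a scalar. Thus
\begin{equation}
N^{\rm YM}=N^{[1]}-N^{[0]}
\end{equation}
has the cuts of the gluon loop. By the massless version of \eqref{eq:unit}, $\mathcal I[c\otimes N^{\rm YM}]$ is the bare one-loop amplitude of pure Yang-Mills theory, with couplings stripped, for all multiplicities and polarizations.

This is consistent with \cite{Sung}, whose hypotheses exclude reference vectors. Our numerators contain the constant vectors $u_i$ and $v_i$, and their Jacobi identities are routed with the $K_i$. The obstruction shows that at six points this dependence cannot be removed while keeping dimension-independent polynomial numerators.

\subsection{Gravity from double copy}

At $m=0$ the same argument shows that $\mathcal I[N^{[0]}\otimes N^{\rm YM}]$ is the $n$-graviton amplitude with a photon loop. The square $N^{\rm YM}\otimes N^{\rm YM}$ has $(D_s-2)^2$ states on each cut line. It gives the sum of the graviton, two-form and dilaton loops, again for all $n$ and all helicities. We do not attempt to isolate the graviton loop here.

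\section{Conclusions}

We have shown that the factorization of the Proca loop found in \cite{LA} can be completed to an exact double copy, for every number of gravitons and every helicity configuration. The numerators are explicit and free of poles, they have Yang-Mills power counting, and they satisfy colour-kinematics duality on the whole graph. The null extension of the external momenta is therefore a sufficient relaxation of the conditions of \cite{Sung} at all multiplicities.

Our construction uses $2(n-1)$ auxiliary dimensions, and we have not determined the smallest number that suffices. Since \eqref{eq:EW} does not refer to the spin of the loop particle, fermion loops are a natural next case. The extension to higher loops is open, because the proof relies on the cyclic ordering of the trees around a single loop.

\appendix
\section{Reconstruction from the cuts}

We prove \eqref{eq:unit} by the method of maximal cuts. Let $Z=X-Y$, so that all cuts of $Z$ vanish. For the moment we also allow tadpoles and bubbles on external legs in \eqref{eq:I}, with $Z$ initially zero on them. These topologies contribute to no cut \eqref{eq:cut}.

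In a large enough space, $\ell^2$ and the products of $\ell$ with a basis for the span of the $K_i,\ve_i,v_i$ are independent variables. Contracting with the $v_j$ shows that $\sum_iK_i=0$ is the only linear relation among the $K_i$. For any topology we can therefore use $\Delta_1,\dots,\Delta_r$ as $r$ of these variables, by a change of variables polynomial in $m^2$.

Suppose that $Z$ vanishes on all topologies with more than $r$ propagators. Let $\mathbf P$ have $r$ blocks, each of size at most $n-2$. Since $n\geq4$, after a rotation $\mathbf P$ contributes to a cut $A|B$ with $|A|,|B|\geq2$. Multiply $\Cut_A[Z]=0$ by the uncut inverse propagators of $\mathbf P$, and go to a generic point with $\Delta_1=\dots=\Delta_r=0$.

Every other topology in this cut lacks at least one propagator of $\mathbf P$. Its contribution vanishes, provided that its own additional propagators are non-zero at this point. These have the form $\Delta_Q=(\ell+K_Q)^2-m^2$, where $Q\subset A$ or $Q\supset A$, and $Q$ is not an initial union $P_1\cup\dots\cup P_a$. If $Q$ is not a union of blocks, then $\ell\cdot K_Q$ is unconstrained and $\Delta_Q\neq0$. If it is a union of blocks, the on-shell conditions give
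\begin{equation}
\Delta_Q=-2\sum_{b<a,\ P_a\subseteq Q,\ P_b\not\subseteq Q}k_{P_a}\cdot k_{P_b}.
\end{equation}
This is a non-empty sum of distinct products $k_i\cdot k_j$ of legs on one side of the cut. That side has at most $n-2$ legs, whose null momenta are unconstrained, so the sum is non-zero for generic kinematics.

Hence $Z(\mathbf P;\ell)$ vanishes when all the $\Delta_a$ do, and $Z(\mathbf P;\ell)=\sum_a\Delta_aZ_a$ with polynomials $Z_a$. We cancel $\Delta_a$ and assign $Z_a$ to the topology in which the two adjacent blocks are merged. This does not change the integral. It also preserves every cut: if $\Delta_a$ is uncut, the term contributes as before, and if $\Delta_a$ is cut, it contributes neither before nor after.

Descending in $r$, we are left with tadpoles and bubbles on external legs, with polynomial numerators. For these $\mathcal F=0$ and $r\leq2$, and the bracket in \eqref{eq:int} is a polynomial in $1/T$ and $m^2$. They integrate to a finite sum of powers $(m^2)^{D/2-j}$ with $j\leq2$, which $\mathcal R$ removes. This proves \eqref{eq:unit}. At $m=0$ the same reduction applies, and the remaining integrals are scaleless and vanish.

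\end{document}
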